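# Bubble towers on pierced domains: all resonances and holes of independent size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueroa constructed sign-changing bubble towers for $-\Delta u=\rho(V_+e^u-V_-e^{-\tau u})$ around one round hole. In his result the radius is a prescribed function of $\rho$, and no bubble exponent may be an even integer. We remove both restrictions without assuming symmetry. Towers of any heights exist simultaneously around any number of holes of any shapes, for all small $\rho$ and all small hole sizes outside exponentially thin cusps of the parameter space. The cusp corresponding to extremely small holes cannot be removed. For the mean field equation we obtain towers for open sets of masses.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with Green function $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$. Let $\xi_1,\dots,\xi_n\in\Omega$ be distinct, and let $\mathcal D_1,\dots,\mathcal D_n$ be closures of smooth bounded simply connected domains containing $0$. Put
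$$\Omega_\varepsilon=\Omega\setminus\bigcup_k(\xi_k+\varepsilon_k\mathcal D_k).$$
Fix $\tau>0$ and smooth positive functions $V_\pm$ on $\overline\Omega$. We study
$$-\Delta u=\rho\,(V_+e^{u}-V_-e^{-\tau u})\ \text{ in }\Omega_\varepsilon,\qquad u=0\ \text{ on }\partial\Omega_\varepsilon, \tag{1}$$
and its mean field form
$$-\Delta u=\lambda_+\frac{V_+e^{u}}{\int_{\Omega_\varepsilon}V_+e^{u}}-\lambda_-\tau\frac{V_-e^{-\tau u}}{\int_{\Omega_\varepsilon}V_-e^{-\tau u}}\ \text{ in }\Omega_\varepsilon,\qquad u=0\ \text{ on }\partial\Omega_\varepsilon. \tag{2}$$

### Previous results

A tower is a superposition of singular Liouville bubbles with alternating signs and exponents $\alpha_1,\dots,\alpha_m$. An exponent is *resonant* if it lies in $2\mathbb N$. In that case the linearized operator has a two-dimensional nonradial kernel [DEM].

- Grossi–Pistoia [GP] and Pistoia–Ricciardi [PR] built towers in domains without a shrinking hole. They exclude this kernel by symmetry.
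- Ahmedou–Pistoia [AP], Esposito–Figueroa–Pistoia [EFP] and Figueroa [F1] placed a single bubble around each small round hole. They assume nonresonance or symmetry.
- To my knowledge, the best result on towers around holes is Figueroa's [F, Theorem 1.1]. It treats one round hole. For each $\alpha_1>2$ such that no $\alpha_i$ is resonant, it solves (1) along one explicit curve $\varepsilon=\varepsilon(\rho)$, for $\rho<\rho_0(\alpha_1)$. For (2), [F, Theorem 1.2] concerns one half-line of pairs $(\lambda_+,\lambda_-)$ for each height.

### Towers

Put $a_+=1$ and $a_-=-\tau$. A *pattern* assigns to each hole $k$ a height $m_k\ge1$ and an alternating sequence $a_{k1},\dots,a_{km_k}\in\{a_+,a_-\}$, listed from the inside out. We write $j=(k,i)$ for a bubble and $M=\sum_k m_k$. Set
$$\omega_j=1/|a_j|,\qquad S_k=\sum_{i\le m_k}\omega_{ki},\qquad \varsigma_k=\operatorname{sgn}a_{km_k}.$$
For $z\in(0,\infty)^n$ define
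$$\alpha_{ki}=2+|a_{ki}|\Big(z_k+4\sum_{l<i}\omega_{kl}\Big),\qquad g_k=\varsigma_k(z_k+4S_k),\qquad p_k=z_k\operatorname{sgn}a_{k1}. \tag{3}$$

Let $r_k=|x-\xi_k|$ and $\ell_k=-\log(\varepsilon_k\operatorname{cap}\mathcal D_k)$, where cap denotes logarithmic capacity. Write the Green function of the exterior of the $k$-th hole, with pole at infinity, as $\log r_k+\ell_k+\chi_k$. Then $\chi_k$ is harmonic outside the hole, and
$$|\chi_k|\le C\varepsilon_k/r_k,\qquad \log r_k+\ell_k+\chi_k=0\ \text{ on the boundary of the $k$-th hole}. \tag{4}$$
For a disc centred at $\xi_k$ we have $\chi_k=0$. Given scales $\delta_j>0$, the tower profile and the bubble densities are
$$T=\sum_k\Big[2\pi g_kG(\cdot,\xi_k)+p_k\chi_k-\sum_i\frac2{a_{ki}}\log\Big(1+\Big(\frac{\delta_{ki}}{r_k}\Big)^{\alpha_{ki}}\Big)\Big],\qquad 
\mathcal K_j^0=\frac{2\alpha_j^2\delta_j^{\alpha_j}r_k^{\alpha_j-2}}{(\delta_j^{\alpha_j}+r_k^{\alpha_j})^2}.$$
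Note that $\int_{\mathbb R^2}\mathcal K^0_j=4\pi\alpha_j$.

### New results

**Theorem 1.** *For every pattern there are $\eta,c,C,\sigma_0>0$ with the following property. Suppose that*
$$\sigma:=\max(\rho,\varepsilon_1,\dots,\varepsilon_n)\le\sigma_0,\qquad \log\frac1{\rho\,\varepsilon_1\cdots\varepsilon_n}\le\sigma^{-\eta}. \tag{5}$$
*Then (1) has a solution $u$, and there are $z_k,\delta_j>0$, such that:*

*(a) $z_k=(2S_k+o(1))\log\rho/\log\varepsilon_k$, uniformly as $\sigma\to0$.*

*(b) The numbers $\varepsilon_k/\delta_{k1}$, $\delta_{ki}/\delta_{k,i+1}$ and $\delta_{km_k}$ are at most $\sigma^c$, and $u$ has the sign of $a_{ki}$ on the circle $r_k=\delta_{ki}$.*

*(c) $\|u-T\|_{L^\infty(\Omega_\varepsilon)}\le\sigma^c$ and $\|u\|_\infty\le C|\log\rho|$.*

*(d) $\big\||a_\pm|\rho V_\pm e^{a_\pm u}-\sum_{a_j=a_\pm}\mathcal K_j^0\big\|_{L^1(\Omega_\varepsilon)}\le\sigma^c$.*

There is no nonresonance or symmetry hypothesis. Condition (5) only says that none of the small parameters is exponentially small in a negative power of another.

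To compare with [F], take $n=1$ and $a_1=1$. Let $\alpha_1^*>2$ be **any** number, and let $\varepsilon(\rho)$ be **any** function with $2S\log\rho/\log\varepsilon\to\alpha_1^*-2$. Then (5) holds for small $\rho$, and
$$u\to(-1)^{m+1}\,2\pi\,\omega_m(\alpha_m^*+2)\,G(\cdot,\xi)\quad\text{locally uniformly in }\overline\Omega\setminus\{\xi\},$$
where $\alpha_m^*$ is given by (3) with $z=\alpha_1^*-2$. This contains [F, Theorem 1.1]. Theorem 1 also reaches both ends of the range of exponents:

- If $\varepsilon=e^{-(\log\rho)^2}$, then $\alpha_1\to2$. For $\tau=1$ the limiting exponents are the fully resonant values $4i-2$ of [GP], now obtained at any point of any domain.
- If $\varepsilon=|\log\rho|^{-B}$ with $B>1/\eta$, then all exponents and masses tend to infinity.

The exponential lower bound on $\varepsilon$ in (5) has the correct form.

**Proposition 2.** *Let there be one hole, the disc of radius $\varepsilon$ about $\xi$, and let $V_\pm$ be constant. Assume $\int_{\partial\Omega}(\partial_\nu G(\cdot,\xi))^2\nu\ne0$; this holds, for example, if $\Omega$ is a disc and $\xi$ is not its centre. For every $A>0$ there is $B>0$ such that no sequence of solutions of (1) satisfies all of the following: $\rho\to0$; $\varepsilon\le\exp(-\rho^{-B})$; $\|u\|_\infty\le A|\log\rho|$; and $u\to\gamma G(\cdot,\xi)$ locally uniformly in $\overline\Omega\setminus\{\xi\}$, with $\gamma\neq0$.*

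For (2), take $n=1$ and drop the index $k$. Extend the alternating sequence by one more term $a'=a_{m+1}$, let $V'$ be the corresponding potential, and define $\alpha_{m+1}$ by (3). Put
$$\mathcal M_\pm(z,\mu)=4\pi\sum_{i\le m,\ a_i=a_\pm}\alpha_i(z)+\mu\,\mathbf 1_{\{a'=a_\pm\}},\qquad \mathcal H_z=V'e^{-2\pi(\alpha_{m+1}(z)-2)G(\cdot,\xi)}.$$
The map $\mathcal M=(\mathcal M_+,\mathcal M_-)$ is affine and invertible.

**Theorem 3.** *Let $(\lambda_+,\tau^2\lambda_-)=\mathcal M(z^*,\mu)$, where $z^*>0$ and $0<\mu<4\pi\alpha_{m+1}(z^*)$. Assume $\mu\notin8\pi\mathbb N$ and $\alpha_i(z^*)\notin2\mathbb N$ for $i\le m$. Then for every sufficiently small $\varepsilon$, problem (2) has a solution*
$$u=T+w_\varepsilon/a'+O(\varepsilon^c)\quad\text{uniformly in }\Omega_\varepsilon.$$
*Here $z\to z^*$, and (b) holds with $\sigma=\varepsilon$. Along subsequences, $w_\varepsilon$ converges in $C^1(\overline\Omega)$ to a solution of*
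$$-\Delta w=\mu\,\frac{\mathcal H_{z^*}e^w}{\int_\Omega\mathcal H_{z^*}e^w}\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega. \tag{6}$$

For $a_1=1$, the values $\mu=0$ and $\mu=4\pi\alpha_{m+1}$ give the half-lines of [F, Theorem 1.2] for heights $m$ and $m+1$. Theorem 3 fills the open region between them, apart from a locally finite family of lines.

We make no claim about (2) for $\mu=0$ or for resonant exponents. We also leave open (1) with $\varepsilon$ fixed and $\rho\to0$; see [KPV] for the Liouville equation in that regime. No result of [F] is used below.

**Method.** The tower ansatz comes from [GP], and the use of a hole to vary the exponents comes from [AP, F]. Towers with a residual mass appear, in symmetric domains, in [AJY]. The new step is the treatment of resonance. We deform each bubble by a parameter $b_j\in\mathbb R^2$, using the explicit nonradial solutions of [PT], but we do so also when $\alpha_j$ is not an even integer $2N_j$. The reduced equations then have the exact form $(\alpha_j^2-4N_j^2)b_j=\text{small}$. The Dirichlet condition on the hole makes $\alpha_j$ a strictly decreasing function of $|b_j|^2$. This produces a cubic term of definite sign, and Brouwer's theorem applies.

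## 2. The approximate solution

### 2.1. Deformed bubbles

Let $\Delta_c=\partial_s^2+\partial_\theta^2$ on the cylinder $\mathbb R\times S^1$. For $\alpha\ge2$, an integer $N\ge1$ and $b\in\mathbb R^2$ with $|b|\le\frac12$, put
$$\mathbf e=(\cos N\theta,\sin N\theta),\qquad \mathbf e^\perp=(-\sin N\theta,\cos N\theta),\qquad D=\cosh\tfrac{\alpha s}2-b\cdot\mathbf e,$$
$$W=\log\frac{\alpha^2(1-|b|^2)}{2D^2},\qquad Z=\frac{\mathbf e}D-\frac{(b\cdot\mathbf e^\perp)\,\mathbf e^\perp}{D^2},\qquad Q=\alpha s-2\log(2D).$$
Direct differentiation gives $W_{ss}+\frac{\alpha^2}{4N^2}W_{\theta\theta}=-e^W$ and $W_{\theta\theta}=-2N^2\,b\cdot Z$. Since $Q-W$ is affine in $s$,
$$\Delta_cQ=-e^W+\tfrac12(\alpha^2-4N^2)\,b\cdot Z. \tag{7}$$
Let $\tilde Q=-2\log(1+e^{-\alpha|s|}-2e^{-\alpha|s|/2}\,b\cdot\mathbf e)$. Then
$$Q=2\alpha\min(s,0)+\tilde Q,\qquad W=\log\big(2\alpha^2(1-|b|^2)\big)-\alpha|s|+\tilde Q,\qquad|\tilde Q|\le Ce^{-|s|}. \tag{8}$$
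For $b=0$, the functions $e^W$, $Z$, $Q$ reduce to
$$K_\alpha=\tfrac{\alpha^2}2\operatorname{sech}^2\tfrac{\alpha s}2,\qquad Z^0=\mathbf e\operatorname{sech}\tfrac{\alpha s}2,\qquad Q^0=-2\log(1+e^{-\alpha s}).$$
In general,
$$|e^W-K_\alpha|\le C|b|K_\alpha,\qquad |Z-Z^0|+|Q-Q^0|\le C|b|. \tag{9}$$

### 2.2. Configurations

To treat both theorems together, we consider
$$\Delta u+F(u)=0,\qquad F(u)=\sum_\pm\frac{P_\pm(u)}{a_\pm},\qquad P_\pm(u)=|a_\pm|\rho_\pm V_\pm e^{a_\pm u}.$$
We write $\rho_j,V_j$ for $\rho_\pm,V_\pm$ when $a_j=a_\pm$. Let $C^1_0$ be the space of $C^1(\overline\Omega)$ functions vanishing on $\partial\Omega$. Given $z$, vectors $b_j$ with $|b_j|\le\frac12$, and a background $v\in C_0^1$, set
$$L_j=\log\frac{2\alpha_j^2(1-|b_j|^2)}{|a_j|\rho_jV_j(\xi_k)},\qquad h_k=v(\xi_k)+2\pi g_kH(\xi_k,\xi_k)+2\pi\sum_{l\ne k}g_lG(\xi_k,\xi_l).$$
A *configuration* is a tuple $(z,b,v,\rho_+,\rho_-)$ satisfying the matching equations
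$$z_k\ell_k=2\sum_i\omega_{ki}L_{ki}-\varsigma_kh_k,\qquad k=1,\dots,n, \tag{10}$$
in one of the following two settings.

**Setting A.** Here $\rho_\pm=\rho$, $v=0$, condition (5) holds, $L:=\log(1/\rho)$, and $S_kL\le z_k\ell_k\le3S_kL$.

**Setting B.** Here $n=1$, $\sigma:=\varepsilon$ and $L:=\ell$. We call the sign of $a'$ *residual* and denote its coefficient by $\rho'$. The numbers $z,\rho'$ lie in fixed compact subsets of $(0,\infty)$, and $v$ lies in a fixed bounded subset of $C_0^1$. Equation (10) determines the other coefficient $\rho''$ and gives $cL\le\log(1/\rho'')\le CL$.

In both settings $1+|z|=o(L)$ as $\sigma\to0$. We also fix integers $N_j\ge1$ with
$$|\alpha_j/2-N_j|\le3/4. \tag{11}$$

**Convention.** Let $\Lambda=L+\sum_k\ell_k$, so that $\Lambda\le2\sigma^{-\eta}$ for small $\sigma$. Constants $c,C>0$ depend on the fixed data, but not on the configuration, $\rho$, $\varepsilon$ or $\eta$. A quantity is *negligible* if it is bounded by $\Lambda^C\sigma^c$. Only finitely many such bounds occur. We choose $\eta$, and then $\sigma_0$, so small that $\Lambda^C\le\sigma^{-c/2}$ in each of them.

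Define $t_{k0}=-\ell_k$ and $t_{k,m_k+1}=0$. For $1\le i\le m_k$ define
$$X_{ki}=\omega_{ki}L_{ki}+2\sum_{l>i}\omega_{kl}L_{kl}-\varsigma_kh_k,\qquad t_{ki}=-\frac{X_{ki}}{\omega_{ki}\alpha_{ki}},\qquad\delta_{ki}=e^{t_{ki}}.$$
Introduce the piecewise affine functions
$$\bar u_k(t)=h_k-g_kt+\sum_i\frac{2\alpha_{ki}}{a_{ki}}\min(t-t_{ki},0),\qquad \psi_{k,\pm}(t)=a_\pm\bar u_k(t)+2t+\log\big(|a_\pm|\rho_\pm V_\pm(\xi_k)\big).$$
We omit $k$ when a single hole is under discussion.

**Lemma 4.** *There is $c_0>0$ such that the following hold, with $d_k=c_0L/(1+z_k)$.*

*(i) $t_{i+1}-t_i\ge2d_k$ for $0\le i\le m$. Moreover $e^{-d_k}\le\sigma^c$ and $\alpha_id_k\ge cL$.*

*(ii) $a_i\bar u(t_i)=L_i-2t_i$ for $1\le i\le m$, and $\bar u(t)=p\,(t+\ell)$ for $t\le t_1$.*

*(iii) If $a_i=a_\pm$, then $\psi_\pm(t)=\log\big(2\alpha_i^2(1-|b_i|^2)\big)-\alpha_i|t-t_i|$ on $[t_{i-1},t_{i+1}]$.*

*Proof.* (i) Put $A_0=z_k$, $X_0=z_k\ell$ and $A_i=\omega_i\alpha_i$. Then $t_i=-X_i/A_i$ for $0\le i\le m$, and $A_0<\dots<A_m\le C(1+z_k)$. By (10) and the definition of $X_i$,
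$$X_0-X_1=\omega_1L_1,\qquad X_i-X_{i+1}=\omega_iL_i+\omega_{i+1}L_{i+1}\quad(1\le i<m). \tag{12}$$

In Setting A we have $L_i=L+o(L)$ and $h=o(L)$. So $X_m$ and all the differences in (12) are at least $cL$. The separation follows from $t_{i+1}-t_i\ge(X_i-X_{i+1})/A_{i+1}$ and $-t_m=X_m/A_m$.

In Setting B we have $L_i\ge cL$ if $a_i=a_m$, and $L_i=O(1)$ otherwise. The same argument therefore applies for $i\ge1$. For $i=0$ we use $t_1-t_0\ge X_0(A_0^{-1}-A_1^{-1})-C\ge cL$.

Finally, $L/(1+z_k)\ge c\min(L,\ell_k)\ge c\log(1/\sigma)$ and $\alpha_i\ge c(1+z_k)$.

(ii) and (iii). By (3),
$$g=\frac{\alpha_m+2}{a_m},\qquad\frac{\alpha_i-2}{a_i}=-\frac{\alpha_{i-1}+2}{a_{i-1}}\quad(i\geq2),\qquad p=\frac{\alpha_1-2}{a_1}.$$
Hence $\bar u$ has slope $(\alpha_i-2)/a_i$ immediately to the left of $t_i$, and slope $-(\alpha_i+2)/a_i$ immediately to the right.

Let $y_i=\bar u(t_i)\operatorname{sgn}a_i$. Then $y_m=\varsigma h-\omega_m(\alpha_m+2)t_m=\omega_m(L_m-2t_m)$. For $i\ge2$,
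$$y_{i-1}+y_i=\omega_i(\alpha_i-2)t_i-\omega_{i-1}(\alpha_{i-1}+2)t_{i-1}=X_{i-1}-X_i-2\omega_it_i-2\omega_{i-1}t_{i-1}.$$
By (12) and downward induction, $y_i=\omega_i(L_i-2t_i)$ for all $i$. Also $z_k(t_1+\ell)=X_0-X_1-2\omega_1t_1=y_1$. This proves (ii). Statement (iii) follows from these values and slopes. ∎

### 2.3. The ansatz and its error

Around $\xi_k$ use coordinates $x=\xi_k+e^t(\cos\theta,\sin\theta)$, so that $\Delta=r_k^{-2}\Delta_c$. Let $W_j,Q_j,\tilde Q_j,Z_j,Z_j^0$ be the functions of §2.1 with parameters $(\alpha_j,N_j,b_j)$, evaluated at $(t-t_j,\theta)$. Put
$$\mathcal K_j=r_k^{-2}e^{W_j},\qquad\mathcal Z_j=r_k^{-2}Z_j,\qquad\mathcal Z^0_j=r_k^{-2}Z^0_j.$$
Note that $\mathcal K_j^0=r_k^{-2}K_{\alpha_j}(t-t_j)$. The ansatz is
$$U=u_\infty+\sum_kp_k\chi_k+\sum_j\frac{Q_j}{a_j},\qquad u_\infty=v+2\pi\sum_kg_kG(\cdot,\xi_k).$$
By (7), the following identity holds exactly in $\Omega_\varepsilon$:
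$$\Delta(U-v)=\sum_j\frac1{a_j}\Big[-\mathcal K_j+\tfrac12(\alpha_j^2-4N_j^2)\,b_j\cdot\mathcal Z_j\Big]. \tag{13}$$

Let $r=\min_kr_k$ and $\|f\|_*=\|r^2f\|_{L^\infty(\Omega_\varepsilon)}$. Then $\|f\|_{L^1}\le C\Lambda\|f\|_*$.

The *core* of bubble $j$ is the annulus $\mathcal C_j=\{|t-t_j|<d_k\}$. By Lemma 4(i), the cores are disjoint subsets of $\Omega_\varepsilon$. The functions $r^2\mathcal K_j$ and $r^2\mathcal K_j^0$ are bounded by $\Lambda^C$, and they are negligible outside $\mathcal C_j$.

Put $R_\pm=P_\pm(u_\infty)$ for the residual sign in Setting B, and $R_\pm=0$ in all other cases. These functions are uniformly bounded, because $a'g<0$ and $G\geq0$. Define $E_\pm$ by
$$P_\pm(U)=\sum_{a_j=a_\pm}\mathcal K_j+R_\pm+E_\pm. \tag{14}$$

**Lemma 5.** *The quantities $\|U\|_{L^\infty(\partial\Omega_\varepsilon)}$ and $\|E_\pm\|_*$ are negligible. Moreover $\|U\|_\infty\le CL$.*

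*Proof.* Fix a small $r_0\in(0,1)$ and let $B_k=\{r_k\le r_0\}\cap\overline{\Omega_\varepsilon}$. By (4), (8) and Lemma 4(i), in $B_k$ we have
$$U=\bar u_k(t)+p_k\chi_k+\sum_i\frac{\tilde Q_{ki}}{a_{ki}}+O\big((1+|z|)(e^t+\sigma^c)\big). \tag{15}$$
In particular $U=\bar u_k+o(L)$ in $B_k$. Outside $\bigcup_k B_k$ we have $U=o(L)$. Since $|t_j|\le CL$ for every bubble $j$, Lemma 4(ii) gives $\|U\|_\infty\le CL$.

*Boundary values.* On the boundary of hole $k$ we have $\bar u_k+p_k\chi_k=0$, by Lemma 4(ii) and (4). The other terms in (15) are negligible there. On $\partial\Omega$ we have $u_\infty=0$, and $Q_j$ and $p_k\chi_k$ are negligible.

*The residual term.* Suppose $\pm$ is the residual sign. On $\{t\ge t_m+d\}$ the difference $U-u_\infty$ is negligible, and hence so is $r^2E_\pm$. On $\{t\le t_m+d\}$ the quantity $r^2R_\pm\le Ce^{-2d}$ is negligible. So for this sign we may from now on ignore $R_\pm$ and assume $t\le t_m+d\le-cL$.

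*On a core $\mathcal C_j$ with $a_j=a_\pm$.* Here $e^t$, $\chi_k$, and the $\tilde Q_{j'}$ with $j'\ne j$ are negligible. By (15), Lemma 4(iii) and (8), the difference $\log(r^2P_\pm(U))-W_j$ is negligible. Hence $r^2E_\pm$ is negligible.

*Outside these cores.* It suffices to prove $r^2P_\pm(U)\le e^{-cL}$. Outside $\bigcup_k B_k$ the sign is non-residual, and the bound follows from $U=o(L)$ and $\log\rho_\pm\le-cL$.

In $B_k$ we have $\log(r^2P_\pm(U))=\psi_\pm(t)+o(L)$ and $t\ge-\ell-C$. The slopes of $\psi_\pm$ are $o(L)$, so we need only bound $\psi_\pm$ for $t\in[-\ell,0]$.

On $[t_{i-1},t_{i+1}]$ with $a_i=a_\pm$, Lemma 4 gives $\psi_\pm\le\log(2\alpha_i^2)-\alpha_id_k\le-cL$ off the core. These intervals cover $[-\ell,0]$, except for $[t_0,t_1]$ when $a_1\ne a_\pm$ and $[t_m,0]$ when $a_m\ne a_\pm$. On the exceptional intervals $\bar u$ equals $p(t+\ell)$ and $h-gt$ respectively, so $a_\pm\bar u\le C|h|$. Therefore
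$$\psi_\pm\le2t+\log\rho_\pm+o(L)\le-cL.$$
The last step uses $\log\rho_\pm\le-cL$ for a non-residual sign, and $t\le-cL$ for the residual sign. ∎

## 3. Linear theory

The estimates below are uniform across resonances, and they lose only powers of $\alpha$ as $\alpha\to\infty$.

**Lemma 6.** *Let $\alpha\ge2$, $N\ge1$ and $|\alpha/2-N|\le\frac34$. Let $f$ be a function on the cylinder with zero angular mean and $|f|\le e^{-2|s|}$. There are a continuous function $\phi$ and a vector $\zeta\in\mathbb R^2$, both linear in $f$, such that*
$$(\Delta_c+K_\alpha)\phi=f+\zeta\cdot Z^0,\qquad|\zeta|+\sup e^{|s|/2}|\phi|\le C\alpha^4.$$

*Proof.* Let $A=\partial_s+\frac\alpha2\tanh\frac{\alpha s}2$. Then
$$A^*A=-\partial_s^2-K_\alpha+\tfrac{\alpha^2}4,\qquad AA^*=-\partial_s^2+\tfrac{\alpha^2}4.$$
So $-\partial_s^2-K_\alpha$ has the eigenvalue $-\alpha^2/4$, with eigenfunction $\operatorname{sech}\frac{\alpha s}2$, and it is nonnegative on the orthogonal complement.

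Consider the $L^2$ functions on the cylinder that have zero angular mean and are orthogonal to both components of $Z^0$. On this invariant subspace, the spectrum of $-\Delta_c-K_\alpha$ lies in
$$[1,\infty)\cup\{q^2-\alpha^2/4:\ q\in\mathbb Z,\ q\ge1,\ q\ne N\}.$$
This set has distance at least $\frac12$ from $0$.

Choose $\zeta$ so that $f+\zeta\cdot Z^0$ lies in the subspace. Then $|\zeta|\le C\alpha^{1/2}$, and we obtain a solution with $\|\phi\|_{L^2}\le C$. The equation gives $\|\phi\|_\infty\le C\|\phi\|_{H^2}\le C\alpha^2$, and hence $|\Delta_c\phi|\le C\alpha^4e^{-|s|}$.

On functions of zero angular mean, $\Delta_c^{-1}$ is convolution with $\frac1{2\pi}\log|1-e^{-|s|+i\theta}|$. This kernel is locally integrable and decays like $e^{-|s|}$. The weighted bound follows. ∎

Let
$$\mathcal X=\{\phi\in C(\overline{\Omega_\varepsilon}):\Delta\phi\in L^\infty\}\times(\mathbb R^2)^M,\qquad\mathcal Y=L^\infty(\Omega_\varepsilon)\times C(\partial\Omega_\varepsilon),$$
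with norms $\|\phi\|_\infty+\|\Delta\phi\|_*+|\zeta|$ and $\|f\|_*+\|f_\partial\|_\infty$. Put $\mathcal K^0=\sum_j\mathcal K_j^0$ and
$$\mathcal L(\phi,\zeta)=\Big(\Delta\phi+\mathcal K^0\phi-\sum_j\zeta_j\cdot\mathcal Z_j^0,\ \ \phi|_{\partial\Omega_\varepsilon}\Big).$$

**Proposition 7.** *The operator $\mathcal L:\mathcal X\to\mathcal Y$ has a right inverse $\mathcal S$ with $\|\mathcal S\|\le\Lambda^C$. For fixed $\varepsilon$ and $(N_j)$, it can be chosen to depend norm-continuously on the configuration.*

*Proof.* Let $(f,f_\partial)$ have norm at most $1$. We first construct an approximate solution, linear in the data.

**Step 1: localization.** Solve $\Delta\phi_0=f$ with $\phi_0=f_\partial$ on the boundary. For large $C$, the function $\sum_k(C\Lambda^2-\frac12\log^2r_k)$ is at least $1$ on $\overline{\Omega_\varepsilon}$, and its Laplacian is $-\sum_kr_k^{-2}$. The maximum principle gives $|\phi_0|\le C\Lambda^2$.

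It remains to solve the problem with zero boundary data and right side $-\mathcal K^0\phi_0=\sum_jr_k^{-2}f_j$. Here $f_j=-K_{\alpha_j}(t-t_j)\phi_0$, extended by zero to the whole cylinder. It satisfies $|f_j|\le\Lambda^Ce^{-2|t-t_j|}$. Let $\bar f_j(t)$ be its angular mean.

**Step 2: nonradial parts.** Apply Lemma 6 to $f_j-\bar f_j$. We obtain $(\phi_j,\zeta_j)$ with $|\zeta_j|\le\Lambda^C$ and $|\phi_j|\le\Lambda^Ce^{-|t-t_j|/2}$. Thus $\phi_j$ is negligible outside $\mathcal C_j$, and in particular on $\partial\Omega_\varepsilon$. Inside $\mathcal C_j$ the function $r^2(\mathcal K^0-\mathcal K_j^0)$ is negligible. Therefore
$$(\Delta+\mathcal K^0)\phi_j=r_k^{-2}(f_j-\bar f_j)+\zeta_j\cdot\mathcal Z_j^0$$
up to an error that is negligible in $\|\cdot\|_*$.

**Step 3: radial parts.** For $\gamma\in\mathbb R^n$ let $\Gamma=2\pi\sum_l\gamma_lG(\cdot,\xi_l)$. Near $\xi_k$,
$$\Gamma=\Gamma_k-\gamma_kt+O(|\gamma|e^t),$$
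where $\Gamma_k$ is a fixed linear function of $\gamma$. Let $I_k=[-\ell_k-C,C]$ contain the range of $\log r_k$ on $\overline{\Omega_\varepsilon}$. On $I_k$ solve
$$y_k''+\sum_iK_{\alpha_{ki}}(t-t_{ki})\,y_k=\sum_i\bar f_{ki},\qquad y_k(0)=\Gamma_k,\quad y_k'(0)=-\gamma_k. \tag{16}$$

The equation $y''+K_\alpha y=0$ has the solutions $\tanh\frac{\alpha s}2$ and $s\tanh\frac{\alpha s}2-\frac2\alpha$, whose Wronskian is $1$. So its propagator on $|s|\le C\Lambda$ is bounded by $\Lambda^C$. These formulas also show that a solution asymptotic to an affine function $\lambda(s)$ at $+\infty$ is asymptotic to $-\lambda(s+4/\alpha)$ at $-\infty$. For $|s|\ge d_k$, the $C^1$ errors in these asymptotics are negligible relative to the coefficients of $\lambda$.

Cut $I_k$ at the midpoints between consecutive bubbles. On each piece, all but one of the potentials in (16) are negligible. By Duhamel's formula, the propagator on that piece differs negligibly from the explicit one. Composing the $m_k$ propagators gives three facts.

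- We have $\|y_k\|_{C^1(I_k)}\le\Lambda^C(1+|\gamma|)$.
- On each of the ranges $t\ge-d_k$ and $t\le-\ell_k+d_k$, the function $y_k$ is affine up to a $C^1$ error that is negligible relative to $1+|\gamma|$.
- We have
$$y_k(-\ell_k)=y_k(-\ell_k)\big|_{\gamma=0}+(-1)^{m_k}\Big[\Gamma_k+\Big(\ell_k-\sum_i\frac4{\alpha_{ki}}\Big)\gamma_k\Big]+e_k(\gamma),$$
where $e_k$ is linear with negligible norm.

Since every $\ell_k$ is large, the system $y_k(-\ell_k)=0$, $k=1,\dots,n$, is diagonally dominant. Let $\gamma$ be its solution. Then $|\gamma|\le\Lambda^C$. Define
$$\phi_*=\Gamma+\sum_k\Big[y_k(\log r_k)-\Gamma_k+\gamma_k\log r_k+y_k'(-\ell_k)\chi_k\Big].$$
Then $|\phi_*|\le\Lambda^C$, and the $k$-th bracket is negligible where $\log r_k\ge-d_k$. Hence $\phi_*$ is negligible on $\partial\Omega$. On the boundary of hole $k$ it differs negligibly from $y_k'(-\ell_k)(t+\ell_k+\chi_k)=0$. By (16),
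$$(\Delta+\mathcal K^0)\phi_*-\sum_jr_k^{-2}\bar f_j=\sum_j\mathcal K_j^0\,\big(\phi_*-y_k(\log r_k)\big).$$
The right side is negligible in $\|\cdot\|_*$. Indeed, $\phi_*-y_k$ is negligible on $\mathcal C_j$, and $r^2\mathcal K^0_j$ is negligible elsewhere.

**Step 4: conclusion.** The linear map $\mathcal S_0(f,f_\partial)=(\phi_0+\sum_j\phi_j+\phi_*,\zeta)$ has norm at most $\Lambda^C$, and $\|\mathcal L\mathcal S_0-I\|$ is negligible. So $\mathcal S_0(\mathcal L\mathcal S_0)^{-1}$ is a right inverse with the required bound.

The operator $\mathcal L$ depends norm-continuously on the configuration. If $\mathcal S_1$ is a right inverse at one configuration, then $\mathcal S_1(\mathcal L\mathcal S_1)^{-1}$ is a continuous family of right inverses nearby, of norm at most $2\|\mathcal S_1\|$. Convex combinations of right inverses are right inverses, so a partition of unity finishes the proof. ∎

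## 4. The reduction

Fix $\kappa>0$, independent of $\eta$, such that the negligible quantities in Lemma 5 are at most $\Lambda^C\sigma^{5\kappa}$.

**Proposition 8.** *For each configuration with $\max_j|b_j|\le\sigma^\kappa$ there is $(\phi,\zeta)\in\mathcal X$ of norm at most $\sigma^{4\kappa}$ such that $u=U+\phi$ vanishes on $\partial\Omega_\varepsilon$ and*
$$\Delta(u-v)+F(u)=\sum_j\frac{(\alpha_j^2-4N_j^2)b_j+2a_j\zeta_j}{2a_j}\cdot\mathcal Z_j+\sum_\pm\frac{R_\pm e^{a_\pm\phi}}{a_\pm}. \tag{17}$$
*For fixed $\varepsilon$ and $(N_j)$, the pair $(\phi,\zeta)$ depends continuously on the configuration. The quantities*
$$\|u-T-v\|_\infty\qquad\text{and}\qquad\Big\|P_\pm(u)-\sum_{a_j=a_\pm}\mathcal K_j^0-R_\pm\Big\|_{L^1} \tag{18}$$
*are negligible, and statement (b) of Theorem 1 holds.*

*Proof.* By (13) and (14), equation (17) and the boundary condition are together equivalent to $\mathcal L(\phi,\zeta)=(\mathcal N(\phi,\zeta),-U|_{\partial\Omega_\varepsilon})$, where
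$$\mathcal N=-\sum_j\frac{\mathcal K_j}{a_j}\big(e^{a_j\phi}-1-a_j\phi\big)-\sum_j(\mathcal K_j-\mathcal K_j^0)\phi+\sum_j\zeta_j\cdot(\mathcal Z_j-\mathcal Z_j^0)-\sum_\pm\frac{E_\pm e^{a_\pm\phi}}{a_\pm}.$$
Consider the map $(\phi,\zeta)\mapsto\mathcal S(\mathcal N(\phi,\zeta),-U|_{\partial\Omega_\varepsilon})$ on the closed ball of radius $\sigma^{4\kappa}$. By Lemma 5, (9) and Proposition 7, its value at $0$ has norm at most $\Lambda^C\sigma^{5\kappa}\le\frac12\sigma^{4\kappa}$, and its Lipschitz constant is at most $\Lambda^C\sigma^\kappa\le\frac12$. The uniform contraction principle gives a fixed point that depends continuously on the configuration.

The bounds (18) follow from (9), (14) and Lemma 5. The separation of scales in (b) follows from Lemma 4(i). On the circle $t=t_j$, (15) and Lemma 4 give $a_ju=L_j-2t_j+O(1)>0$. ∎

## 5. Proof of Theorem 1

We work in Setting A.

**Step 1: the matching equations.** Write (10) as
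$$z_k\ell_k=2S_kL+\Phi_k(z)-q_k(b),\qquad q_k(b)=-2\sum_i\omega_{ki}\log(1-|b_{ki}|^2), \tag{19}$$
where
$$\Phi_k(z)=2\sum_i\omega_{ki}\log\frac{2\alpha_{ki}^2}{|a_{ki}|V_{ki}(\xi_k)}-\varsigma_kh_k.$$
The map $\Phi$ does not depend on $\rho$, $\varepsilon$ or $b$. It is globally Lipschitz on $[0,\infty)^n$, because $\alpha_j\ge2$ and $h$ is affine in $z$.

On the box $S_kL\le z_k\ell_k\le3S_kL$ we have $\Phi=o(L)$. After division by $\ell_k$, the right side of (19) is therefore a contraction of this box. We obtain a continuous solution $z(b)$, and it satisfies (a).

Subtracting (19) at $b$ and at $0$ gives first $|z(b)-z(0)|\le C|b|^2/\min_l\ell_l$, and then
$$\ell_k\big(z_k(0)-z_k(b)\big)=q_k(b)+o(1)\,|b|^2. \tag{20}$$
Write $\alpha_j(b)=\alpha_j(z(b))$, and let $N_j\geq1$ be an integer nearest to $\alpha_j(0)/2$. Then (11) holds for all $b$. Proposition 8 gives continuous functions $\zeta_j(b)$ with $|\zeta_j|\le\sigma^{4\kappa}$. By (17), it remains to solve
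$$\big(\alpha_j(b)^2-4N_j^2\big)\,b_j+2a_j\zeta_j(b)=0\qquad\text{for all }j. \tag{21}$$

**Step 2: choice of a radius.** Define the detuning
$$\Theta_j(b)=\omega_j\ell_k\big(\alpha_j(b)-2N_j\big).$$
By (3), the difference $\Theta_j(0)-\Theta_j(b)$ equals the left side of (20). Every term of $q_k$ is nonnegative. Hence there is a constant $A\ge1$ such that
$$A^{-1}\beta^2\le\Theta_j(0)-\Theta_j(b)\le A\beta^2\qquad\text{whenever }\ |b_j|=\beta=\max_{j'}|b_{j'}|\le\sigma^\kappa. \tag{22}$$

Consider the $M+1$ radii $\beta=(3A)^{-l}\sigma^\kappa$, for $0\le l\le M$. The corresponding intervals $[\beta^2/(2A),\,2A\beta^2]$ are pairwise disjoint. So one of them contains none of the $M$ numbers $\Theta_j(0)$. Fix that $\beta$, and let
$$\mathcal B=\{b:\ |b_j|\le\beta\text{ for all }j\}.$$
For each $j$, estimate (22) leaves two cases on the face $|b_j|=\beta$ of $\mathcal B$.

- If $\Theta_j(0)>2A\beta^2$, then $\Theta_j(b)\ge A\beta^2$ on the whole face. Put $\iota_j=1$.
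- If $\Theta_j(0)<\beta^2/(2A)$, then $\Theta_j(b)\le-\beta^2/(2A)$ on the whole face. Put $\iota_j=-1$.

The second case includes exact resonance. In both cases,
$$\iota_j\big(\alpha_j(b)^2-4N_j^2\big)\ge c\beta^2/\Lambda\qquad\text{on the face }|b_j|=\beta.$$

**Step 3: Brouwer's theorem.** Let $\Psi_j(b)$ be $\iota_j$ times the left side of (21). Since $\beta\ge c\sigma^\kappa$ and $\Lambda\sigma^\kappa$ is small,
$$\Psi_j(b)\cdot b_j\ge\beta\,\big(c\,\sigma^{3\kappa}/\Lambda-C\sigma^{4\kappa}\big)>0\qquad\text{on the face }|b_j|=\beta.$$
Let $\Pi$ be the nearest-point projection of $\mathbb R^2$ onto the closed disc of radius $\beta$. The continuous map $b\mapsto\big(\Pi(b_j-\Psi_j(b))\big)_j$ has a fixed point in $\mathcal B$.

If $|b_j|=\beta$ at this point, then $\Psi_j(b)\cdot b_j\le0$, which is impossible. So $|b_j|<\beta$, and therefore $\Psi_j(b)=0$, for every $j$.

Thus (21) holds and $u$ solves (1). It is smooth by elliptic regularity. Statements (b)–(d) follow from Proposition 8 and Lemma 5. ∎

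## 6. Proof of Theorem 3

We use the following case of the Chen–Lin degree formula [CL, Theorem 1.4]; see also [AHWZ, Theorem 1.1].

> Let $\mathcal H=\mathcal H_0(x)|x-\xi|^\gamma$, where $\gamma>0$ and $\mathcal H_0$ is smooth and positive on $\overline\Omega$. Let $0<\mu<4\pi(\gamma+2)$ and $\mu\notin8\pi\mathbb N$. Then the solutions of $-\Delta w=\mu\mathcal He^w/\int_\Omega\mathcal He^w$, $w|_{\partial\Omega}=0$, form a bounded set. Their total Leray–Schauder degree is $\binom{q+n_\Omega}{q}\geq1$, where $q=\lfloor\mu/8\pi\rfloor$ and $n_\Omega$ is the number of holes of $\Omega$.

By elliptic regularity, both statements hold in $C_0^1$. They apply to (6) with $\gamma=\alpha_{m+1}(z^*)-2$.

Take unknowns $(w,z,\nu,\hat b)$ in the closure of
$$\mathcal O=\{\|w\|_{C^1}<R_0\}\times\{|z-z^*|+|\nu-\mu|<r_1\}\times\{\max_j|\hat b_j|<1\}\subset C_0^1\times\mathbb R^2\times\mathbb R^{2m}.$$
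Choose $R_0$ so that all solutions of (6) lie in the first factor. Let $N_j$ be an integer nearest to $\alpha_j(z^*)/2$. Choose $r_1$ so small that $z,\nu\geq c$, that (11) holds, and that $|\alpha_j(z)-2N_j|\ge c$.

Define a configuration in Setting B by
$$v=w/a',\qquad b=\sigma^\kappa\hat b,\qquad|a'|\rho'=\nu\Big/\int_\Omega\mathcal H_ze^w,$$
with $\rho''$ determined by (10). Since $a'g=-(\alpha_{m+1}-2)$, the residual term is
$$R=\nu\,\mathcal H_ze^w\Big/\int_\Omega\mathcal H_ze^w.$$
Let $(\phi,\zeta)$ be given by Proposition 8. By (18),
$$\int_{\Omega_\varepsilon}P_\pm(u)=\mathcal M_\pm(z,\nu)+\vartheta_\pm,$$
where $\vartheta$ is continuous on $\overline{\mathcal O}$ and negligible. Consider the system
$$w=(-\Delta)^{-1}\big(Re^{a'\phi}\mathbf 1_{\Omega_\varepsilon}\big),\qquad(z,\nu)=(z^*,\mu)-(D\mathcal M)^{-1}\vartheta,\qquad\hat b_j=-\frac{2a_j\zeta_j}{\sigma^\kappa(\alpha_j^2-4N_j^2)}, \tag{23}$$
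where $(-\Delta)^{-1}$ is the Dirichlet inverse on $\Omega$. By (17), the first and third equations imply $\Delta u+F(u)=0$ in $\Omega_\varepsilon$. The second says that $\int_{\Omega_\varepsilon} P_\pm(u)=a_\pm^2\lambda_\pm$. Together these give (2).

The right sides of (23) define a continuous map $\mathcal T_\varepsilon$ on $\overline{\mathcal O}$. It is compact, because its first component is bounded in $W^{2,p}$ for every $p<\infty$. As $\varepsilon\to0$, it converges uniformly to the compact map
$$\mathcal T_0(w,z,\nu,\hat b)=\big((-\Delta)^{-1}R,\ z^*,\ \mu,\ 0\big).$$

Deform $(z,\nu)$ linearly to $(z^*,\mu)$ in the first component of $\mathcal T_0$. This does not change the set of fixed points. By the product formula, $\deg(I-\mathcal T_0,\mathcal O,0)$ therefore equals the degree of (6), which is nonzero.

Since $I-\mathcal T_0$ is bounded away from $0$ on $\partial\mathcal O$, the degree of $I-\mathcal T_\varepsilon$ is the same for all small $\varepsilon$. So (23) has a solution. The asymptotic statements follow from (23), Proposition 8 and the $W^{2,p}$ bound. ∎

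## 7. Proof of Proposition 2

Take $\xi=0$, and rotate so that $\int_{\partial\Omega}(\partial_\nu G)^2\nu_1\ne0$. Let $B_0=A\max(1,\tau)$, $B=2B_0+1$ and $P=\rho^{-B_0}$. Suppose a sequence as in the statement exists. Then $|\Delta u|\le P$ for small $\rho$. By elliptic estimates, $u\to\gamma G$ in $C^1_{\rm loc}(\overline\Omega\setminus\{0\})$.

Fix a small $r_0$. On the annulus $\varepsilon<|x|<r_0$, the maximum principle gives
$$|u|\le CP\,\frac{\log(|x|/\varepsilon)}{\log(r_0/\varepsilon)}-\frac P4(|x|^2-\varepsilon^2).$$
Hence $|\partial_ru|\le CP/(\varepsilon|\log\varepsilon|)$ on $|x|=\varepsilon$.

Let $x'=(-x_1,x_2)$ and $w(x)=u(x)-u(x')$. Then $|\Delta w|\le2P$ in the annulus. The function $w$ vanishes on $\{x_1=0\}$ and on $\{|x|=\varepsilon\}$, and $|w|\le C|x_1|$ on $\{|x|=r_0\}$. Comparison with $CPx_1(2r_0-x_1)$ on the half-annulus $x_1>0$ gives $|w|\le CP|x_1|$. The boundary gradient estimate on $\varepsilon<|x|<2\varepsilon$ then gives $|\nabla w|\le CP$ on $|x|=\varepsilon$.

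Multiply (1) by $\partial_1u$ and integrate. Since $V_\pm$ are constant and $u=0$ on the boundary, we get $\int_{\partial\Omega_\varepsilon}(\partial_\nu u)^2\nu_1=0$. Therefore
$$\int_{\partial\Omega}(\partial_\nu u)^2\nu_1=\int_{|x|=\varepsilon,\ x_1>0}\partial_rw(x)\,\big(\partial_ru(x)+\partial_ru(x')\big)\frac{x_1}\varepsilon=O\Big(\frac{P^2}{|\log\varepsilon|}\Big)=O(\rho).$$
The left side tends to $\gamma^2\int_{\partial\Omega}(\partial_\nu G)^2\nu_1\ne0$, a contradiction. ∎
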